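\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\eps}{\varepsilon}

\title{Explicit hypergraph expanders and the exponent $3/5$\\ for the second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Explicit $k$-regular $3$-uniform hypergraphs with second eigenvalue at most $k^{3/5+o(1)}$ are constructed. The exponent $3/5$ is shown to be optimal among bounds that hold, for a construction by short words in a free group, over all tempered actions of that group. For every $t$, explicit $t$-uniform hypergraphs with second eigenvalue $O_t(k^{2/3})$ are also obtained.
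\end{abstract}

\section{Introduction}

A hypergraph $H=(V,E)$ is \emph{$t$-uniform} when each of its edges is a set of $t$ vertices, and \emph{$k$-regular} when each vertex lies in exactly $k$ edges. Repeated edges are not allowed. An infinite family of hypergraphs is \emph{explicit} if a deterministic algorithm produces each member in time polynomial in its number of vertices.

For large $k$-regular graphs, the Alon--Boppana Theorem keeps the second eigenvalue above $2\sqrt{k-1}-o(1)$, and the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} attain this threshold explicitly. Friedman and Wigderson \cite{FW} defined the second eigenvalue of a hypergraph as the norm of a multilinear form, and asked for explicit hypergraphs on which it is small. When the degree is bounded, the suitable norm is the $L^t$ norm, used by Friedman \cite{Fr} and by Li and Mohar \cite{LM}. The resulting parameter $\lambda_2(H)$ controls the number of edges across any $t$ sets of vertices. Li and Mohar bounded it below by the spectral radius of the hypertree.

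\begin{theorem}[Li and Mohar \cite{LM}]\label{thm:LM}
Fix $t$ and $k$. As the number of vertices tends to infinity, $k$-regular $t$-uniform hypergraphs satisfy
\[
\lambda_2(H)\ge \frac{t}{t-1}\bigl((t-1)(k-1)\bigr)^{1/t}-o(1).
\]
\end{theorem}

This paper concerns the counterpart of Ramanujan graphs. If $t\ge3$ and $k$ is large, the target cannot be the bound of Theorem~\ref{thm:LM}, because a routine argument with random signs gives $\lambda_2(H)=\Omega_t(\sqrt k)$; see Section~\ref{sec:eig}. Blanc and Doron \cite{BD} showed that random $3$-uniform hypergraphs mix at about this rate (see \cite{ZZ,LP} for related work on random hypergraphs). Explicit hypergraphs of the same quality would derandomize their codes, and they left the construction open. Explicit sparse hypergraphs with good mixing are also used in tensor completion \cite{HZ}.

The explicit constructions known to us start from an expander graph. Walks on a Ramanujan graph \cite{AFWZ,BH,HZ} give mixing bounds of order $k^{1-1/(2t-2)}$. Taking all $t$-tuples in each neighbourhood, as in \cite{FGLNP}, gives $k^{1-1/t}$. The generator of Impagliazzo, Nisan and Wigderson \cite{INW} gives $k^{1-1/(2\lceil\log_2t\rceil)}$. So the best of these exponents is $2/3$ for $t=3$, and all of them tend to $1$ as $t$ grows. We construct explicit hypergraphs with
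\[
\lambda_2(H)\le k^{3/5+o(1)}\quad\text{for } t=3,\qquad
\lambda_2(H)=O\bigl(t^{7/3}k^{2/3}\bigr)\quad\text{for every } t\ge3
\]
(see Theorems~\ref{thm:three} and~\ref{thm:all}).

We then show that $3/5$ is a threshold. Our constructions, like the earlier ones on Cayley graphs, have edges $\{xw_1,\dots,xw_t\}$, where the $w_i$ are prescribed words in some permutations. Their analysis uses only that certain linear combinations of these permutations have small norm on functions of mean zero. The strongest hypothesis of this kind says that \emph{every} linear combination has at most the norm it has on the infinite tree. An action of a free group with this property is called tempered. For graphs, the best bound valid for all tempered actions is $2\sqrt{k-1}$. For $3$-uniform hypergraphs and words of length $k^{o(1)}$, we prove that it is $k^{3/5+o(1)}$ (see Theorem~\ref{thm:lower} and Corollary~\ref{cor:threshold}).

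The examples in the lower bound are infinite hypergraphs, defined on probability spaces. They do not rule out explicit finite hypergraphs with $\lambda_2(H)=k^{1/2+o(1)}$, and that problem remains open. They show that it cannot be solved with short words and spectral estimates alone, even with the estimates supplied by strong convergence \cite{BC,OW}. This is in contrast with graphs and small-bias codes, where such methods reach the optimal exponent \cite{BT,HMZ}.

Some ideas used here have earlier sources. Theorem~\ref{thm:all} combines an expander with a small random gadget, in the manner of \cite{NZ,RVW}. Spreading a construction over many short steps to make the losses negligible is a device of Ben-Aroya and Ta-Shma \cite{BT}. Lemma~\ref{lem:label} is an elementary substitute for the signed near-Ramanujan families of \cite{OW,HMZ}. The lower bound uses a Markov field over a free group (cf.\ \cite{Bo}), and is in the spirit of Ledrappier's example \cite{Le} of an action that mixes pairs but not triples.

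\section{Eigenvalues of hypergraphs}
\label{sec:eig}

We first recall the definition from \cite{LM}. Then we extend it to group actions and collect the published results that we need.

\begin{defn}
Let $H=(V,E)$ be $t$-uniform with $n$ vertices. Let $\tau_H$ be the $t$-linear form on $\mathbb C^V$ whose value on the basis vectors $(e_{v_1},\dots,e_{v_t})$ is $1/(t-1)!$ if $\{v_1,\dots,v_t\}\in E$, and $0$ otherwise. Let $J$ be the form with value $1$ on all such tuples. The \emph{second eigenvalue} $\lambda_2(H)$ is the norm of $\tau_H-\frac{t|E|}{n^t}J$ when each argument is given the $\ell^t$ norm.
\end{defn}

From now on, $\|f\|_r$ is taken with respect to a probability measure, $\E$ over a finite set denotes the average, and $L^2_0$ is the space of square-integrable functions of mean zero. The letters $c$ and $C$ denote positive absolute constants. If $H$ is $k$-regular and $(v_1,\dots,v_t)$ is a random edge in random order, then
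\begin{equation}\label{eq:lambda}
\frac{\lambda_2(H)}{k}=\sup_{\|f_i\|_t\le1}\Bigl|\E\prod_i f_i(v_i)-\prod_i\E f_i\Bigr|.
\end{equation}

To see the order $\sqrt k$ mentioned above, let $W$ be the transition matrix from $v_1$ to $v_2$. Each row has at most $k(t-1)$ nonzero entries. Take random signs for $f_2$, the sign of $Wf_2$ for $f_1$, and $f_i=1$ for $i\ge3$. Khintchine's inequality gives $\lambda_2(H)\ge\sqrt{k/(2t-2)}-k/\sqrt n$.

Let $F$ be a free group of finite rank. Its \emph{letters} are the generators and their inverses. We regard $F$ as a tree in which $v$ is adjacent to $vs$ for each letter $s$. The \emph{median} of three vertices is the unique vertex on all three geodesics between them. An \emph{action} is a measure-preserving right action of $F$ on a probability space $X$. We put $(U_wf)(x)=f(xw)$, so that $U_{vw}=U_vU_w$.

\begin{defn}
A \emph{pattern} is a finite multiset $S$ of tuples $w=(w_1,\dots,w_t)\in F^t$. Its \emph{length} is the largest length of a word $w_i$. For an action on $X$, put
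\[
\eps(S,X)=\sup_{\|f_i\|_t\le1}\Bigl|\E_{w\in S}\,\E_{x}\prod_if_i(xw_i)-\prod_i\E f_i\Bigr|.
\]
The hypergraph $H(S,X)$ has vertex set $X$ and edges $\{xw_1,\dots,xw_t\}$, for $x\in X$ and $w\in S$.
\end{defn}

\begin{defn}
An action is \emph{tempered} if every finite linear combination of the operators $U_w$ has norm on $L_0^2(X)$ at most its norm in the regular representation $\ell^2(F)$. We write $\eps^*(S)$ for the supremum of $\eps(S,X)$ over all tempered actions. When $F$ has $p+1$ letters, an action is \emph{Ramanujan} if the average of $U_s$ over the letters has norm at most $2\sqrt p/(p+1)$ on $L^2_0(X)$.
\end{defn}

By Kesten's theorem \cite{Ke}, tempered actions are Ramanujan. Finite Ramanujan actions come from the next result.

\begin{theorem}[Lubotzky, Phillips and Sarnak \cite{LPS}]\label{thm:LPS}
Let $p\equiv1\pmod 4$ and $q\equiv1\pmod{4p}$ be primes, and let $F$ have $p+1$ letters. There is an explicit homomorphism from $F$ onto $X_q=\mathrm{PSL}_2(\mathbb F_q)$ for which the action by right multiplication is Ramanujan. No nontrivial word of length less than $2\log_pq$ is mapped to the identity.
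\end{theorem}

Call a pattern \emph{separated} if its tuples are distinct and there are $t$ distinct letters such that, in every tuple, $w_i$ begins with the $i$th of them.

\begin{lemma}\label{lem:simple}
Let $t\ge3$, let $S$ be a separated pattern of length $\ell$, and let $q>p^{2\ell}$ in Theorem~\ref{thm:LPS}. Then $H=H(S,X_q)$ is $t$-uniform, has no repeated edges, is regular of degree $k=t|S|$, and satisfies $\lambda_2(H)\le k\,\eps(S,X_q)$.
\end{lemma}

\begin{proof}
Distinct words of length at most $2\ell$ have distinct images in $X_q$. In particular, each edge has $t$ vertices. Suppose that $xw_i=x'w'_{\rho(i)}$ for all $i$ and some permutation $\rho$. The words $w_i(w'_{\rho(i)})^{-1}$ have the same image, so they are all the same element $g\in F$. Any three entries of $w$ have median $1$, and the same holds for $w'$. Hence $g=1$ and $x=x'$. The first letters show that $\rho$ is the identity, so $w=w'$. This gives the degree. The form in \eqref{eq:lambda} is the average, over permutations of the arguments, of the form defining $\eps(S,X_q)$.
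\end{proof}

The lower bound relies on two further facts.

\begin{lemma}[Cowling, Haagerup and Howe \cite{CHH}]\label{lem:CHH}
If the function $g\mapsto\langle U_gf,f\rangle$ belongs to $\ell^2(F)$ for a dense set of $f\in L^2_0(X)$, then the action is tempered.
\end{lemma}

\begin{lemma}[Tropp \cite{Tr}]\label{lem:Tropp}
Let $T_a$ be finitely many real $n_1\times n_2$ matrices with $\|\sum_aT_aT_a^{\top}\|\le v$ and $\|\sum_aT_a^{\top}T_a\|\le v$. For independent uniform signs $\phi_a$ and $s>0$,
\[
\Pr\Bigl(\Bigl\|\sum_a\phi_aT_a\Bigr\|\ge s\Bigr)\le(n_1+n_2)\,e^{-s^2/(2v)}.
\]
\end{lemma}

\section{Main results}
\label{sec:main}

We begin with the two constructions, and afterwards prove the lower bound for tempered actions.

Let $p\equiv 1\pmod4$ be a prime, let $F$ have $p+1$ letters, and let $X$ carry a Ramanujan action. Fix a letter $b$, denote the letters other than $b^{-1}$ by $s_a$ ($a\in\Fp$), and put $\sigma_a=s_ab$. There is no cancellation in a product of words $\sigma_a$, so such a product determines its factors. On $L^2_0(X)$, the operator $B=\E_aU_{\sigma_a}$ satisfies
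\begin{equation}\label{eq:B}
\|B\|\le\frac{2\sqrt p+1}{p}\le\frac3{\sqrt p}.
\end{equation}

Fix an integer $M$ with $9\le M<p$, and put
\[
Z=\Fp^M,\qquad Q=p^M,\qquad \eta=(M/p)^{(M-2)/2},\qquad \theta=Q\eta^2=p^2M^{M-2}.
\]
For $a\in\Fp^M$ define $z\in Z$ by
\[
z_j=a_j+\sum_{l=1}^{j-2}a_l\,a_{l+1}^{\,j}\qquad(1\le j\le M).
\]
This map is a bijection, because $z_j-a_j$ depends only on earlier coordinates. Write $\pi_z=\sigma_{a_1}\cdots\sigma_{a_M}$. For a character $\chi$ of $Z$, let $A_\chi=\E_z\,\chi(z)U_{\pi_z}$, and let $A=B^M$ be the operator of the trivial character. Every $A_\chi$ preserves $L^2_0$, and $A_\chi1=0$ when $\chi$ is nontrivial. The labelling was chosen to make all these operators nearly Ramanujan.

\begin{lemma}\label{lem:label}
For every character $\chi$, the norm of $A_\chi$ on $L_0^2(X)$ is at most $\eta$.
\end{lemma}

\begin{proof}
For the trivial character, use \eqref{eq:B}. Otherwise $\chi(z)=e(\xi\cdot z)$, where $e(y)=\exp(2\pi iy/p)$ and $\xi\neq0$. Let $j$ be the largest index with $\xi_j\ne0$. Then
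\[
\xi\cdot z=\sum_{l\le j}\xi_la_l+\sum_{l\le j-2}a_l\,\psi_l(a_{l+1}),\qquad\text{where}\quad \psi_l(y)=\sum_{i=l+2}^j\xi_iy^i .
\]
Each $\psi_l$ has degree $j\le M$, so it takes each value at most $M$ times. We have $A_\chi=A'A''B^{M-j}$, where $A'$ is the weighted average over $a_1,\dots,a_{j-1}$ and $A''$ is the one over $a_j$. Both have norm at most $1$. By \eqref{eq:B}, it suffices to prove that $\|A'\|\le(M/p)^{(j-2)/2}$ for $j\ge3$.

Given $h\in L^2$, put $h_{j-1}(a)=e(\xi_{j-1}a)U_{\sigma_a}h$, and for $l=j-2,\dots,1$ put
\[
h_l(a)=e(\xi_la)\,U_{\sigma_a}\,\E_y\,e(a\psi_l(y))\,h_{l+1}(y).
\]
Then $A'h=\E_ah_1(a)$. By orthogonality of characters,
\[
\E_a\|h_l(a)\|_2^2=\E_{y,y'}\,\mathbf 1_{\psi_l(y)=\psi_l(y')}\,\langle h_{l+1}(y),h_{l+1}(y')\rangle\le\frac Mp\,\E_y\|h_{l+1}(y)\|_2^2 .
\]
Applying this $j-2$ times gives the claim.
\end{proof}

The next inequality is the heart of the construction. It says that one may sum over all $Q$ characters and still contract the third moment, up to a term that involves only the second moment.

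\begin{lemma}\label{lem:HY}
For every $f\in L^3(X)$,
\[
\sum_\chi\|A_\chi f\|_3^3\le\|f\|_2^3+\eta^2\|f\|_3^3 .
\]
\end{lemma}

\begin{proof}
For fixed $x$, the numbers $(A_\chi f)(x)$ are the Fourier coefficients of the function $z\mapsto f(x\pi_z)$. With $h=|f|^{3/2}$, the Hausdorff--Young inequality gives
\[
\sum_\chi|(A_\chi f)(x)|^3\le\bigl(\E_z|f(x\pi_z)|^{3/2}\bigr)^2=(Ah)(x)^2 .
\]
Average over $x$ and apply Lemma~\ref{lem:label} to $h-\E h$. This gives the bound $(\E h)^2+\eta^2\|h\|_2^2$, which equals $\|f\|_{3/2}^3+\eta^2\|f\|_3^3$.
\end{proof}

For $\mathbf z=(z^1,\dots,z^L)\in Z^L$ write $\pi_{\mathbf z}=\pi_{z^1}\cdots\pi_{z^L}$. Given words $u_1,u_2,u_3$ and an integer $L\ge0$, let $S_L$ consist of the triples
\[
\bigl(u_1\pi_{\mathbf z_1}\pi_{\mathbf y_1},\ u_2\pi_{\mathbf z_2}\pi_{\mathbf y_2},\ u_3\pi_{\mathbf z_3}\pi_{\mathbf y_3}\bigr),
\qquad \mathbf z_i,\mathbf y_i\in Z^L,\quad \mathbf z_1+\mathbf z_2+\mathbf z_3=0 .
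\]
An edge thus consists of the ends of three walks from a common vertex. Their first halves are tied together by a Latin square, and their second halves are independent. Note that $|S_L|=Q^{5L}$.

\begin{lemma}\label{lem:SL}
We have $\eps(S_L,X)\le 11(L+1)\,\theta^{3L}Q^{1-2L}$.
\end{lemma}

\begin{proof}
Let $\|f_i\|_3\le1$. Expanding the condition $\mathbf z_1+\mathbf z_2+\mathbf z_3=0$ in characters gives
\begin{equation}\label{eq:expand}
\E_{w\in S_L}\E_x\prod_{i=1}^3f_i(xw_i)=\sum_{\chi_1,\dots,\chi_L}\E_x\prod_{i=1}^3\bigl(A_{\chi_1}\cdots A_{\chi_L}A^Lf_i\bigr)(xu_i).
\end{equation}
Write $f_i=\E f_i+f_i^0$, so that $\|f_i^0\|_2\le1$ and $\|f^0_i\|_3\le2$, and expand. If one of the three arguments is constant, only the trivial characters contribute to \eqref{eq:expand}. Therefore the term with three constants is $\prod_i\E f_i$, and the terms with two constants vanish. Each of the three terms with one constant has absolute value at most $\eta^{4L}$, by Lemma~\ref{lem:label} and the Cauchy--Schwarz inequality.

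It remains to treat $(f_1^0,f_2^0,f_3^0)$. Fix $i$ and let $\mathcal F_0$ consist of $f_i^0$. For $j<L$, obtain the list $\mathcal F_{j+1}$ by applying $A$ to the member of $\mathcal F_j$. For $L\le j<2L$, obtain it by applying every $A_\chi$ to every member of $\mathcal F_j$. Then $\mathcal F_j$ has at most $Q^{j/2}$ members, and each has $L^2$ norm at most $\eta^j$. Let $\mu_j=\sum_{h\in\mathcal F_j}\|h\|_3^3$. Lemma~\ref{lem:HY} gives
\[
\mu_{j+1}\le Q^{j/2}\eta^{3j}+\eta^2\mu_j=\theta^{j/2}\eta^{2j}+\eta^2\mu_j .
\]
Since $\mu_0\le8$, $\theta\ge1$ and $\eta^{-2}\le Q$, it follows that $\mu_{2L}\le(8+2LQ\theta^L)\eta^{4L}$. By H\"older's inequality, applied to the sum and the expectation together, the same quantity bounds \eqref{eq:expand} for $(f_1^0,f_2^0,f_3^0)$. Finally, $\eta^{4L}=\theta^{2L}Q^{-2L}$.
\end{proof}

We are now in a position to prove the first main theorem.

\begin{theorem}\label{thm:three}
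For every sufficiently large $K$ there is a separated pattern $S$ of $K$ triples, of length at most $\log K$, such that for every Ramanujan action
\[
\eps(S,X)\le K^{-2/5}\exp\bigl(C(\log K)^{2/3}\log\log K\bigr).
\]
Consequently, for every large $k$ divisible by $3$ there is an explicit family of $k$-regular $3$-uniform hypergraphs with
\[
\lambda_2(H)\le k^{3/5+o(1)},
\]
where $o(1)$ tends to $0$ as $k\to\infty$. The running time is polynomial in the number of vertices, uniformly in $k$.
\end{theorem}

\begin{proof}
Let $M=\lceil(\log K)^{1/3}\rceil$, and let $p$ be the least prime above $2^M$ with $p\equiv1\pmod4$. Then $\log Q=\Theta(M^2)$ and $\log\theta=O(M\log M)$. Expand $K$ in base $Q^5$ as
\[
K=\sum_{j=0}^Ln_jQ^{5j},\qquad 0\le n_j<Q^5,\quad n_L\ne0,
\]
so that $L=O(M)$. Let $S$ be the union, over $j$, of $n_j$ copies of $S_j$. Give each copy its own word $\omega$ that is a product of $\lceil\log_pK\rceil$ words $\sigma_a$, and use $u_i=\sigma_i\omega$ in that copy. Then $S$ is separated and has length $O(M^2)$. By Lemma~\ref{lem:SL},
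\[
K\eps(S,X)\le\sum_jn_jQ^{5j}\eps(S_j,X)\le 11(L+1)^2\theta^{3L}Q^{6}\,Q^{3L}\le K^{3/5}e^{O(M^2\log M)} .
\]
For the second statement, take $K=k/3$ and apply Lemma~\ref{lem:simple}. Each edge of $H(S,X_q)$ is computed by $O(M^2)$ multiplications in $X_q$, and $K\le|X_q|$.
\end{proof}

For larger $t$ we keep only a small part of the $t$-tuples in each neighbourhood.

\begin{theorem}\label{thm:all}
For all $t\ge3$ and $K\ge t^3$ there is a separated pattern $S$ of $K$ tuples in $F^t$, of length $4$, such that $\eps(S,X)\le Ct^2K^{-1/3}$ for every Ramanujan action. Consequently, for each fixed $k\ge t^4$ divisible by $t$ there is an explicit family of $k$-regular $t$-uniform hypergraphs with
\[
\lambda_2(H)\le Ct^{7/3}k^{2/3}.
\]
\end{theorem}

\begin{proof}
For a $t$-linear form $\Phi$, let $\|\Phi\|_{ij}$ be its norm when arguments $i$ and $j$ have the $L^2$ norm and the others have the $L^\infty$ norm. By the multilinear Riesz--Thorin theorem, its norm on $(L^t)^t$ is at most $\max_{i<j}\|\Phi\|_{ij}$.

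Choose a prime $p\equiv1\pmod4$ with $K^{1/3}\le p\le CK^{1/3}$. For a $K$-element set $T\subseteq\Fp^t$ and functions $h_i$ on $\Fp$, put
\[
\Phi_T(h_1,\dots,h_t)=\E_{a\in T}\prod_ih_i(a_i)-\prod_i\E h_i .
\]
We claim that some $T$ has $\|\Phi_T\|_{ij}\le C(t\log t)/p$ for all $i<j$. Each of the unit balls involved has a $\frac1{2t}$-net of size at most $(1+4t)^{2p}$, and $\|\Phi_T\|_{ij}$ is at most twice the maximum over these nets. For functions in the nets, the product $\prod_lh_l(a_l)$ is bounded by $p$ and has second moment at most $1$ on $\Fp^t$. Choose $T$ uniformly at random. Bernstein's inequality, which holds for sampling without replacement \cite{Ho}, gives
\[
\Pr\bigl(|\Phi_T(h_1,\dots,h_t)|>y/p\bigr)\le4e^{-cKy/p^2}\qquad(y\ge1).
\]
As $K\ge cp^3$, a union bound with $y=Ct\log t$ proves the claim. Such a set $T$ can be found by a finite search that depends only on $t$ and $K$.

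Let $S=\{(\sigma_1\sigma_{a_1},\dots,\sigma_t\sigma_{a_t}):a\in T\}$. It is separated because $t\le p$. We bound the form defining $\eps(S,X)$ in the norm $\|\cdot\|_{12}$; the other pairs are treated in the same way. Put $h_{i,x}(a)=f_i(x\sigma_i\sigma_a)$ and $G_i=U_{\sigma_i}Bf_i$. The form equals
\[
\E_x\Phi_T(h_{1,x},\dots,h_{t,x})+\Bigl(\E\prod_iG_i-\prod_i\E f_i\Bigr).
\]
By the Cauchy--Schwarz inequality, the first term is at most $\|\Phi_T\|_{12}$ in absolute value. Write $G_i=\E f_i+r_i$, where $\|r_i\|_2\le3/\sqrt p$ by \eqref{eq:B}. Expand the product according to the first two indices at which $r$ is chosen. The second term becomes
\[
\sum_{i<j}\ \prod_{l<j,\ l\ne i}(\E f_l)\cdot\E\Bigl[r_ir_j\prod_{l>j}G_l\Bigr].
\]
Here $l>j$ forces $l\ge3$, and so $|G_l|\le1$. The sum is thus at most $9\binom t2/p$ in absolute value. Lemma~\ref{lem:simple} gives the second statement.
\end{proof}

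We turn to the lower bound. Let $F$ now have any finite rank, let $t\ge3$, and let $S$ be a pattern of $K\ge2$ tuples of length at most $\ell$, where $\ell\ge1$. Put
\[
\Lambda=tK\eps^*(S).
\]
We shall always take $f_i=1$ for $i>3$, so we ignore the later coordinates and speak of triples. The other test functions will be signs or standard Gaussians. A standard Gaussian has $L^t$ norm at most $\sqrt t$.

Multiplying all entries of a tuple on the left by the same element does not change $\eps(S,X)$. So we may assume that each triple has median $1$, at the price of length $2\ell$. The nonempty words of a triple then have distinct first letters. For distinct $i,j\le3$, define an operator on $\ell^2(F)$ by
\[
P_{ij}(u,v)=|\{w\in S: w_i^{-1}w_j=u^{-1}v\}| .
\]

A random family $x=(x(v))_{v\in F}$ whose law is invariant under left translations gives an action, by the rule $(xw)(v)=x(wv)$. All actions below are of this kind.

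\begin{lemma}\label{lem:pair}
We have $\|P_{ij}\|\le\Lambda$.
\end{lemma}

\begin{proof}
Let the $x(v)$ be independent standard Gaussians. Functions of finitely many coordinates are dense, so the action is tempered by Lemma~\ref{lem:CHH}. For finitely supported real unit vectors $\alpha,\alpha'\in\ell^2(F)$, take $f_i(x)=\sum_u\alpha(u)x(u^{-1})$ and $f_j(x)=\sum_v\alpha'(v)x(v^{-1})$, and let the other functions be $1$. Then $f_i$ and $f_j$ are standard Gaussians, and
\[
\langle\alpha,P_{ij}\alpha'\rangle=\sum_{w\in S}\E\,f_i(xw_i)f_j(xw_j)\le tK\eps^*(S).\qedhere
\]
\end{proof}

This bound lets us pass to a large part of $S$ with controlled degrees.

\begin{lemma}\label{lem:reg}
After permuting the three coordinates, there are an integer $K_0\ge K/(27(2\ell+1)^3)$, a submultiset $S'\subseteq S$ with $|S'|\ge K_0/6$, integers $\ell_1,\ell_2,\ell_3$, and a colouring of the letters with colours $1,2,3$, such that:
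\begin{enumerate}
\item[\rm(a)] for $w\in S'$, the word $w_i$ has length $\ell_i$, and if $\ell_i>0$ its first letter has colour $i$;
\item[\rm(b)] at most $\Delta:=12\Lambda^2/K_0$ triples of $S'$ have given values in two given coordinates;
\item[\rm(c)] at most $12\Lambda$ triples of $S'$ have a given value of $w_2$, and the same holds for $w_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the letters at random and take the most frequent triple of lengths. For some colouring this gives a submultiset $S_0$ that satisfies (a) and has size $K_0\ge K/(27(2\ell+1)^3)$. Let $\nu_{ij}(u,v)$ count the triples of $S_0$ with $w_i=u$ and $w_j=v$. By Lemma~\ref{lem:pair},
\[
\sum_{u,v}\nu_{ij}(u,v)^2\le\sum_gP_{ij}(1,g)^2\le\Lambda^2 .
\]
Hence at most $\Lambda^2/\Delta=K_0/12$ triples have $\nu_{ij}(w_i,w_j)>\Delta$.

Let $W_i$ be the set of words that occur as $w_i$ in more than $12\Lambda$ triples of $S_0$. Then $|W_i|\le K_0/(12\Lambda)$. Since $\nu_{ij}\le P_{ij}$ entrywise, at most $\Lambda\sqrt{|W_i||W_j|}\le K_0/12$ triples have both $w_i\in W_i$ and $w_j\in W_j$.

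Delete both kinds of triples for each of the three pairs $\{i,j\}$. At least $K_0/2$ triples remain, and each has $w_i\in W_i$ for at most one $i$. After renaming the coordinates, at least a third of them have $w_2\notin W_2$ and $w_3\notin W_3$.
\end{proof}

Assume for the moment that $\ell_2,\ell_3\ge1$. We construct a random field that correlates the three ends of every translate of a triple of $S'$. It consists of independent uniform signs $\phi(v)$, $v\in F$, and of variables $Y_\iota$, $\iota\in I=F\times\{2,3\}$, which are jointly Gaussian given the signs.

For $m\in F$, let $I_m=\{(v,i)\in I:\dist(v,m)\le\ell_i\}$. Let $N^0_m$ be the symmetric $I_m\times I_m$ matrix obtained by adding $\phi(mw_1)$ to the two entries indexed by $(mw_2,2)$ and $(mw_3,3)$, for each $w\in S'$. Its norm is that of a matrix $\sum_a\phi(ma)T_a$ with at most $K$ rows and $K$ columns, where $T_a(u,v)$ is the multiplicity of $(a,u,v)$ in $S'$. By (b) and (c), all row sums of $\sum_aT_aT_a^\top$ and of $\sum_aT_a^\top T_a$ are at most $12\Lambda\Delta$. Put
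\[
\beta=\bigl(24\Lambda\Delta\log(4K^3)\bigr)^{-1/2},\qquad
N_m=\begin{cases}\beta N_m^0&\text{if }\|\beta N^0_m\|\le1,\\0&\text{otherwise.}\end{cases}
\]
Lemma~\ref{lem:Tropp} shows that
\begin{equation}\label{eq:trunc}
\Pr(N_m\ne\beta N_m^0)\le\frac1{2K^2}.
\end{equation}
The matrix $\mathrm{Id}+N_m$ is positive semidefinite, and $N_m$ is an odd function of the signs $\phi(mw_1)$, $w\in S'$.

If $m'$ is adjacent to $m$, then $N_m$ vanishes on $(I_m\cap I_{m'})^2$. Indeed, $mw_2$ and $mw_3$ lie in different directions from $m$, at distances exactly $\ell_2$ and $\ell_3$, so the step to $m'$ takes at least one of them out of range. Thus the centred Gaussian laws with covariances $\mathrm{Id}+N_m$ and $\mathrm{Id}+N_{m'}$ agree on $I_m\cap I_{m'}$, where both are standard. Moreover, the vertices $m$ with $\iota\in I_m$ form a subtree for each $\iota$.

We can therefore glue these laws along the tree. Given $\phi$, sample $Y$ on $I_1$ with covariance $\mathrm{Id}+N_1$. On moving outwards from $m'$ to $m$, sample the new coordinates from their conditional law, under the covariance $\mathrm{Id}+N_m$, given the coordinates in $I_m\cap I_{m'}$. In the resulting field, the variables on the two sides of a tree edge $mm'$ are conditionally independent given $\phi$ and those in $I_m\cap I_{m'}$.

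Let $\Sigma(\iota,\iota')$ be the covariance of $Y_\iota$ and $Y_{\iota'}$ given $\phi$, where $\iota=(v,i)$ and $\iota'=(v',i')$. If $v=v'$, it is $1$ or $0$ according as $i=i'$ or not. Otherwise let $v=m_0,m_1,\dots,m_r=v'$ be the geodesic, and put $O_h=I_{m_{h-1}}\cap I_{m_h}$. The restrictions of $Y$ to $O_1,\dots,O_r$ form a Markov chain of standard Gaussian vectors, with $\iota\in O_1$ and $\iota'\in O_r$. Hence
\begin{equation}\label{eq:cov}
\Sigma(\iota,\iota')=\bigl[(D_1+R_1)\cdots(D_{r-1}+R_{r-1})\bigr]_{\iota\iota'},
\end{equation}
where $D_h$ and $R_h$ are the $O_h\times O_{h+1}$ blocks of $\mathrm{Id}$ and $N_{m_h}$. This formula does not refer to the starting vertex, so the law of $(\phi,Y)$ is invariant and defines an action $X$. Each $Y_\iota$ is a standard Gaussian.

The block $R_h$ is identically zero unless the letters leading from $m_h$ to $m_{h-1}$ and to $m_{h+1}$ have colours $2$ and $3$, in some order. In that case, by (a), each $m_hw_1$ either equals $m_h$ or lies in a direction of colour $1$, which leaves the geodesic. So in all cases:
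\begin{enumerate}
\item[$(*)$] $R_h$ is an odd function of the signs at those vertices, within distance $\ell_1$ of $m_h$, whose nearest point on the geodesic is $m_h$.
\end{enumerate}
In particular, the matrices $R_h$ are independent and have mean zero.

\begin{lemma}\label{lem:tempered}
The action $X$ is tempered.
\end{lemma}

\begin{proof}
Let $P$ be the symmetric operator on $\ell^2(I)$ with off-diagonal blocks $P_{23}$ and $P_{32}$ and zero diagonal blocks. Since $\|P\|\le\Lambda$ and $\beta^2\Delta\Lambda\le1/24$, the operator $\Gamma=\sum_{n\ge0}(\beta^2\Delta P)^n$ is bounded. Its entries are nonnegative. We first show that
\begin{equation}\label{eq:second}
\E\,\Sigma(\iota,\iota')^2\le\Gamma(\iota,\iota').
\end{equation}
This is clear if $v=v'$. Otherwise let $y_h$ be row $\iota$ of the product of the first $h-1$ factors in \eqref{eq:cov}. We prove by induction on $h$ that $\E\,y_h(\kappa)^2\le\Gamma(\iota,\kappa)$ for $\kappa\in O_h$. The case $h=1$ holds because $\Gamma(\iota,\iota)\ge1$.

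Let $\kappa\in O_{h+1}$. If $\kappa\in O_h$, then $y_{h+1}(\kappa)=y_h(\kappa)$, since $N_{m_h}$ vanishes on $O_h^2$. Suppose next that $\kappa=(u,3)\notin O_h$; the case $\kappa=(u,2)$ is symmetric. Then
\[
|y_{h+1}(\kappa)|\le\beta\,\Bigl|\sum_w\phi(m_hw_1)\,y_h(m_hw_2,2)\Bigr|,
\]
where $w$ runs over the triples of $S'$ with $m_hw_3=u$ and $(m_hw_2,2)\in O_h$. As in $(*)$, the signs in this sum are independent of $y_h$. By (b), each sign occurs in at most $\Delta$ terms. Orthogonality of the signs and the Cauchy--Schwarz inequality give
\[
\E\,y_{h+1}(\kappa)^2\le\beta^2\Delta\sum_w\E\,y_h(m_hw_2,2)^2\le\beta^2\Delta\,(\Gamma P)(\iota,\kappa)\le\Gamma(\iota,\kappa).
\]
This proves \eqref{eq:second}.

Consider products of a real function of finitely many signs with a monomial in the variables $Y_\iota$. They span a dense subspace of $L^2(X)$, because the $Y_\iota$ have Gaussian tails. Let $\Psi$ and $\Psi'$ be two such products, involving only vertices within distance $\rho$ of $1$. By Lemma~\ref{lem:CHH}, it suffices to show that $g\mapsto\mathrm{Cov}(\Psi,U_g\Psi')$ belongs to $\ell^2(F)$. We may assume that $g$ is long compared with $\rho$ and $\ell$.

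By Wick's formula, $\E[\Psi\,U_g\Psi'\mid\phi]$ is a bounded function of the signs in $\Psi$ and $U_g\Psi'$, multiplied by a sum over pairings of products of covariances. Call a pair \emph{crossing} if it joins a variable of $\Psi$ to a variable of $U_g\Psi'$. By \eqref{eq:cov} and $(*)$, all factors other than the crossing covariances depend only on signs within distance $\rho+\ell_1$ of $1$ or of $g$. There are three kinds of pairings.

Those with no crossing pair add up to $\E[\Psi\mid\phi]\,\E[U_g\Psi'\mid\phi]$. The two factors are independent, so the expectation is $\E\Psi\,\E\Psi'$.

Suppose that there is exactly one crossing pair, and expand its covariance by \eqref{eq:cov}. By $(*)$, each matrix $R_h$ with $2\rho+\ell_1<h<r-2\rho-\ell_1$ is independent of all other factors. Taking expectations replaces $D_h+R_h$ by $D_h$ throughout this range. The product of these $D_h$ is zero, since no index lies in $I_m$ for more than $2\max(\ell_2,\ell_3)+1$ vertices $m$ of a geodesic. So the pairing contributes nothing.

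Suppose finally that there are at least two crossing pairs. As $|\Sigma|\le1$, the contribution is at most a constant multiple of $\sum\E\,\Sigma(\iota,g\iota')^2$, where $\iota$ and $\iota'$ run over the finitely many indices in $\Psi$ and $\Psi'$, and $g(v,i)=(gv,i)$. By \eqref{eq:second}, this is at most $\sum\Gamma(\iota,g\iota')$. That is a square-summable function of $g$, because $\Gamma$ is bounded on $\ell^2(I)$.
\end{proof}

The bound of Alon--Boppana type for patterns now follows.

\begin{theorem}\label{thm:lower}
Let $t\ge3$, $K\ge2$ and $\ell\ge1$. Every pattern $S$ of $K$ tuples in $F^t$, of length at most $\ell$, satisfies
\[
\eps^*(S)\ge\frac ct\,K^{-2/5}\,\ell^{-9/5}\,(\log K)^{-1/5}.
\]
\end{theorem}

\begin{proof}
By the size of $K_0$ in Lemma~\ref{lem:reg}, it suffices to prove that $\Lambda\ge cK_0^{3/5}(\log K)^{-1/5}$. If $\ell_2=0$ or $\ell_3=0$, then (c) gives $K_0/6\le12\Lambda$, which is enough. Otherwise use the action constructed above, with $f_1=\phi(1)$, $f_2=Y_{(1,2)}$ and $f_3=Y_{(1,3)}$. These functions have mean zero. For $w\in S$, put $\iota=(w_2,2)$ and $\iota'=(w_3,3)$. Then
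\[
\E_x\prod_{i=1}^3f_i(xw_i)=\E\bigl[\phi(w_1)\,\Sigma(\iota,\iota')\bigr].
\]

If $w_2=w_3$, this is zero. Otherwise multiply out \eqref{eq:cov}. The term with no factor $R_h$ vanishes, as $\iota\neq\iota'$. A term with two or more such factors is uncorrelated with $\phi(w_1)$, because by $(*)$ one of them does not involve this sign. The terms with exactly one such factor add up to $\sum_mN_m(\iota,\iota')$, where entries outside $I_m^2$ are read as $0$. Only one vertex $m$ can contribute, namely the one on the geodesic from $w_2$ to $w_3$ at distance $\ell_2$ from $w_2$.

Let $n(w)$ be the number of pairs $(m,w')\in F\times S'$ with $mw'_i=w_i$ for $i=1,2,3$. If each $N_m$ were replaced by $\beta N_m^0$, the correlation with $\phi(w_1)$ would be exactly $\beta n(w)$. The entries of $N^0_m$ are bounded by $K$, so \eqref{eq:trunc} gives, for every $w\in S$,
\[
\E\bigl[\phi(w_1)\,\Sigma(\iota,\iota')\bigr]\ge\beta\Bigl(n(w)-\frac1{2K}\Bigr).
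\]
We have $n(w)\ge1$ for $w\in S'$. Summing over $S$ and using Lemma~\ref{lem:tempered}, we obtain
\[
\Lambda\ge\beta\bigl(|S'|-\tfrac12\bigr)\ge\frac{\beta K_0}{12}.
\]
Since $\beta^{-2}=288\Lambda^3\log(4K^3)/K_0$, this says that $\Lambda^5\ge cK_0^3/\log K$.
\end{proof}

Tempered actions are Ramanujan, so Theorems~\ref{thm:three} and~\ref{thm:lower} together determine the threshold.

\begin{coro}\label{cor:threshold}
Let $\log K\le\ell(K)=K^{o(1)}$. As $S$ ranges over the patterns of $K$ triples of length at most $\ell(K)$, in free groups of all finite ranks,
\[
\inf_S\,K\eps^*(S)=K^{3/5+o(1)} .
\]
\end{coro}

For $t=2$ the corresponding infimum is $2\sqrt{K-1}$, since $K\eps^*(S)=\|P_{12}\|$ is then the spectral radius of an infinite $K$-regular graph, and this graph can be a tree. The corollary also holds for the symmetrized form in \eqref{eq:lambda}, because that form belongs to a pattern of $6K$ triples.

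The lower bound does not depend on the choice of the $L^t$ norm. Its proof used only signs and standard Gaussians as test functions. Truncating the Gaussians at $C\sqrt{\log K}$ gives the same bound for bounded functions, and hence for the discrepancy of sets, with the loss of a factor $O(\log K)$. In particular, the mixing sought by Blanc and Doron cannot hold for all tempered actions of a pattern with short words.

For each fixed $t\ge4$, Theorems~\ref{thm:all} and~\ref{thm:lower} place the corresponding exponent between $3/5$ and $2/3$. We do not know its value.

\end{document}
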